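\documentclass[11pt]{article}

\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{lmodern}
\usepackage[letterpaper, margin=1.15in]{geometry}
\usepackage{microtype}
\usepackage{amsmath, amsthm, amssymb}
\usepackage{enumitem}
\setlist[enumerate,1]{label=(\arabic*),leftmargin=2.8em,itemsep=0.25em,topsep=0.4em}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}

\title{Anosov Diffeomorphisms of Euclidean Spaces\\ with Dense Periodic Points}
\author{Claude}
\date{Autonomous unpublished manuscript}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{problem}[theorem]{Problem}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
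\newcommand{\Hh}{\mathbb H}
\newcommand{\D}{\mathbb D}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\begin{document}

\maketitle

\begin{abstract}
We prove that for every $d\ge3$ there is a topologically mixing diffeomorphism of $\R^d$ which has dense periodic points and is Anosov for a complete Riemannian metric. Its invariant foliations are smooth and orthogonal, and their dimensions can be any two positive integers with sum $d$. One can require in addition that every leaf be diffeomorphic to a Euclidean space if and only if both dimensions are at least two. Thus the theorem of Ures and Yu, that a complete surface of finite type carrying such dynamics is a torus, fails in every higher dimension, and it fails on the simplest open manifold. The Franks--Newhouse theorem does not extend to complete manifolds of finite type either.
\end{abstract}

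\section{Introduction}

All manifolds in this paper are Hausdorff and second-countable, and smooth means $C^\infty$. The problem of deciding which closed manifolds carry an Anosov diffeomorphism goes back to Smale \cite{Smale}. The known examples are topologically conjugate to affine maps of infranilmanifolds, and their recurrence comes from the fundamental group: the lift to the universal cover has a single periodic point. By the theorem of Franks and Newhouse \cite{Franks,Newhouse}, a closed manifold is a torus as soon as one of the two invariant bundles is one-dimensional. It is expected that no closed simply connected manifold carries an Anosov diffeomorphism; see \cite{GRH} for results in this direction.

On open manifolds, hyperbolicity for a complete metric is a weak requirement by itself. White \cite{White} made a fixed-point-free affine map of the plane Anosov, Matsumoto \cite{Matsumoto} found fixed-point-free planar examples not conjugate to a translation, and Li, Rojas, and Roma\~na \cite{LRR} determined all affine maps of $\R^d$ which are Anosov for some complete metric. None of these maps has more than one periodic point. In the plane this is unavoidable, since Mendes \cite{Mendes} proved that an Anosov diffeomorphism of $\R^2$ has at most one nonwandering point.

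It is therefore natural to ask whether completeness and recurrence together restore the rigidity of the compact case. For surfaces, this question arose in the work of Rodr\'iguez Hertz, Rodr\'iguez Hertz, and Ures on partial hyperbolicity \cite{CRHRHU}, and it was studied under uniformity assumptions by Ben Ovadia and DeWitt \cite{BD}. The result closest to ours is due to Ures and Yu \cite[Cor.~1.3]{UY}. They introduced a set of hypotheses called Condition A and proved that a complete surface of finite topological type satisfying it is the two-torus. Their proof, like that of Mendes, uses curves which separate the surface. Our aim is to decide whether the conclusion depends on the dimension as well.

Their hypotheses make sense in any dimension. We say that a diffeomorphism $f$ of a connected manifold $M$ without boundary satisfies \emph{Condition A} if the following hold.
\begin{enumerate}
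\item The set of periodic points is dense in $M$.
\item There is a continuous $Df$-invariant splitting $TM=E^s\oplus E^u$ into subbundles of positive dimension.
\item For some smooth complete Riemannian metric, there are $C>0$ and $\lambda>1$ such that $\|Df^n|_{E^s}\|\le C\lambda^{-n}$ and $\|Df^{-n}|_{E^u}\|\le C\lambda^{-n}$ at every point and for every $n\ge1$.
\item The bundles $E^s$ and $E^u$ integrate uniquely to invariant foliations $W^s$ and $W^u$.
\end{enumerate}

\begin{problem}
Let $M$ be the interior of a compact manifold, and suppose that a diffeomorphism of $M$ satisfies Condition A. Does it follow that $M$ is closed? Does it at least follow that $M$ is not simply connected?
\end{problem}

Our main result answers both questions negatively in every dimension above two, for every choice of the dimensions of the bundles.

\begin{theorem}\label{thm:main}
Let $p,q\ge1$ and $p+q\ge3$. There is a smooth topologically mixing diffeomorphism of $\R^{p+q}$ which satisfies Condition A with $\dim E^u=p$ and $\dim E^s=q$. The bundles $E^u$ and $E^s$ are smooth and orthogonal.
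\end{theorem}

On a closed manifold every stable and unstable leaf is a Euclidean space, and the same is true on surfaces satisfying Condition A \cite[Prop.~2.3]{UY}. One might hope that adding this property to the hypotheses rules out Euclidean space. For smooth foliations, it does so exactly in codimension one.

\begin{theorem}\label{thm:leaves}
A diffeomorphism as in Theorem~\ref{thm:main} can be chosen with every unstable leaf diffeomorphic to $\R^p$ and every stable leaf diffeomorphic to $\R^q$ if and only if $p\ge2$ and $q\ge2$.
\end{theorem}

In particular, rigidity in finite type is a two-dimensional phenomenon.

\begin{corollary}
The space $\R^d$ carries a diffeomorphism satisfying Condition A if and only if $d\ge3$.
\end{corollary}

Here existence is Theorem~\ref{thm:main}, the plane is excluded by \cite[Cor.~1.3]{UY}, and the line is excluded by (2). We stress that the hypotheses are those of \cite{UY}, and not the stronger ones of \cite{BD}. We claim no bound on the curvature, and our diffeomorphisms have unbounded derivative (Remark~\ref{rem:entropy}). We do not know whether uniform examples exist on $\R^d$.

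Section~\ref{sec:blocks} contains a general construction. It starts from a manifold with two transverse foliations and two dense product charts, called a block, and glues infinitely many copies of it in a row. The diffeomorphism is the shift. The main difficulty is to choose the gluing so that periodic points are dense while the resulting space is still Hausdorff and admits a complete hyperbolic structure. Sections~\ref{sec:one} and~\ref{sec:two} give two blocks for which this space is Euclidean, and prove Theorems~\ref{thm:main} and~\ref{thm:leaves}.

Several ideas are borrowed. Gluing by a map which strengthens hyperbolicity is familiar from the construction of Anosov flows \cite{BBY}, and the series defining our metric is Mather's \cite{Mather}. The stable foliation of the first block follows the method of Hector's foliations of $\R^3$ \cite{Hector}. Euclidean space is recognized by engulfing, as in Stallings \cite{Stallings}.

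\section{Blocks and their gluing}\label{sec:blocks}

In this section $p\ge1$ and $q\ge2$. A \emph{limit direction} of a subset of $\R^q$ is an accumulation point of $y/|y|$ as $y$ tends to infinity in that subset. A \emph{truncated cone} is a set of the form $\{y:|y|\ge r_0,\ y/|y|\in\mathcal C\}$, where $r_0>0$ and $\mathcal C$ is a closed round ball of positive radius in $S^{q-1}$. We write $v^s$ and $v^u$ for arbitrary vectors tangent to $W^s$ and $W^u$.

Let $T$ be a smooth $(p+q)$-manifold with transverse smooth foliations $W^u$ and $W^s$ of dimensions $p$ and $q$. Let $P$ and $Q$ be Riemannian manifolds diffeomorphic to $\R^p$ and $\R^q$, not necessarily complete. Suppose that we are given open sets $B^\pm\subset T$ and diffeomorphisms
\[
(x^-,y^-):B^-\to\R^p\times Q,\qquad (x^+,y^+):B^+\to P\times\R^q,
\]
in which the stable plaques are $\{x^\pm=\mathrm{const}\}$ and the unstable plaques are $\{y^\pm=\mathrm{const}\}$. Suppose also that we are given smooth embeddings
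\[
\varphi_k:P\to\R^p,\qquad \psi_k:Q\to\R^q,
\]
indexed by a countably infinite set with a distinguished element $0$. Their images are called \emph{tiles}. These data form a \emph{block of type $(p,q)$} if the following conditions hold.

\begin{enumerate}[label=(B\arabic*)]
\item The tiles $\varphi_k(P)$ are pairwise disjoint and their union is dense. For every $x\in P$ the set of points $\varphi_k(x)$ is unbounded, in both directions if $p=1$. The tiles $\psi_k(Q)$ are pairwise disjoint and locally finite, and their union is dense. The set $B^-\cap B^+$ is dense in $T$ and consists of the points with coordinates
\[
(x^-,y^-)=(\varphi_k(x),y),\qquad (x^+,y^+)=(x,\psi_k(y)),
\]
where $x\in P$, $y\in Q$, and $k$ is arbitrary. For fixed $k$ these points form the $k$th \emph{tube}.

\item We have $\|D\varphi_k\|\le1$ and $\|D\psi_k\|\le1$. Given a Riemannian metric on $T$ and a compact set $K\subset T$, there is $C$ such that $|x^-|\le C$ on $K\cap B^-$ and
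\begin{align*}
|dx^-(v^u)|&\le C|v^u|, & |v^s|&\le C|dy^-(v^s)| &&\text{on }K\cap B^-,\\
|dy^+(v^s)|&\le C|v^s|, & |v^u|&\le C|dx^+(v^u)| &&\text{on }K\cap B^+.
\end{align*}

\item Given $z\in T$ and compact sets $P'\subset P$ and $Q'\subset Q$, there is a compactly supported smooth function on $T$ which is nonzero at $z$, constant on each set $P'\times\{y\}\subset B^+$, and constant on each set $\{x\}\times Q'\subset B^-$.

\item For some smooth identification of $Q$ with $\R^q$, there is a truncated cone $V$ such that $\psi_0$ is the identity on $V$, and $y^-(K\cap B^-)\cap V$ is bounded for every compact $K\subset T$.
\end{enumerate}

We fix the identification in (B4) and any identification of $P$ with $\R^p$. Norms and directions of \emph{points} of $P$ and $Q$ refer to these identifications, while tangent \emph{vectors} are measured in the Riemannian metrics.

\begin{remark}\label{rem:product}
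If $T$ is a block of type $(p,q)$, then $T\times\R^a\times\R^b$ is a block of type $(p+a,q+b)$, with $P\times\R^a$, $Q\times\R^b$, $\varphi_k\times\mathrm{id}$ and $\psi_k\times\mathrm{id}$. For (B3), multiply by a bump function equal to $1$ on a large ball of $\R^{a+b}$. For (B4), take a truncated cone contained in $V\times\R^b$.
\end{remark}

Fix a block $T$. We begin with the cut-off functions from which completeness will be obtained. Note that (B1)--(B4) persist when the metrics of $P$ and $Q$ are enlarged.

\begin{lemma}\label{lem:cutoff}
After enlarging the metrics of $P$ and $Q$, there are compactly supported smooth functions $\chi_l:T\to[0,1]$, $l\ge1$, such that $\chi_l=1$ near any given compact set for all large $l$, and
\[
|d\chi_l(v^s)|\le8^{-l}|dy^-(v^s)|\ \text{ on }B^-,\qquad
|d\chi_l(v^u)|\le8^{-l}|dx^+(v^u)|\ \text{ on }B^+.
\]
\end{lemma}

\begin{proof}
Let $(K_l)$ be an exhaustion of $T$ by compact sets. Apply (B3) with $P'$ and $Q'$ the closed balls of radius $l$. A finite sum of squares of the resulting functions is positive on $K_l$. Composing it with a suitable function $\R\to[0,1]$ gives $\chi_l$, compactly supported, equal to $1$ near $K_l$, and constant on the same sets. By (B2) there is $C_l$ with $|d\chi_l(v^s)|\le C_l|dy^-(v^s)|$ on $B^-$, and the left side vanishes where $|y^-|<l$. Multiply lengths in $Q$ by a smooth function which is at least $1$ everywhere and at least $8^lC_l$ on $\{|y|\ge l\}$, for every $l$. Treat $P$ in the same way.
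\end{proof}

We next choose the gluing. Let $r_0$ and $\mathcal C$ be the radius and the ball defining $V$. Fix an open round ball $\Gamma\subset S^{q-1}$ whose closure lies in the interior of $\mathcal C$, and a point $\omega\in\partial\Gamma$. In the next lemma, the first conclusion will give dense periodic points and the second will give the Hausdorff property.

\begin{lemma}\label{lem:gluing}
There are diffeomorphisms $\alpha:\R^p\to P$ and $\beta:\R^q\to Q$, with derivatives of norm at most $1/4$, which have the following properties. Put $\gamma_k=\varphi_k\alpha$ and $\eta_k=\psi_k\beta$.
\begin{enumerate}
\item The points $\gamma_{k_1}\cdots\gamma_{k_n}(0)$ are dense in $\R^p$, and the points $\eta_{k_1}\cdots\eta_{k_n}(0)$ are dense in $\R^q$.
\item If $\omega$ is not a limit direction of $G\subset Q$, then all limit directions of $\beta^{-1}(G)$ lie in $\Gamma$.
\end{enumerate}
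\end{lemma}

\begin{proof}
We construct $\beta$ in the form $\beta(r\theta)=\varrho(r)\Theta_r(\theta)$, where $\varrho'>0$ and $\Theta_r$ is a smooth path of diffeomorphisms of $S^{q-1}$. Near $r=0$ we take $\varrho$ linear and $\Theta_r=\mathrm{id}$. Choose a continuous nondecreasing function $m\ge1$ such that the Riemannian norm at $y\in Q$ is at most $m(|y|)$ times the Euclidean one. Call such a map \emph{admissible on $[0,R]$} if $\Theta_r$ is independent of $r$ near $R$ and
\begin{equation}\label{eq:adm}
m(\varrho(r))\Bigl(\varrho'(r)+\varrho(r)\|\partial_r\Theta_r\|+\frac{\varrho(r)}{r}\|D\Theta_r\|\Bigr)<\frac14,\qquad 0<r\le R.
\end{equation}
This implies $\|D\beta\|\le1/4$ and $\varrho(r)<r$. Admissible maps have the following extension property.
\begin{itemize}
\item[$(*)$] Given $\rho>\varrho(R)$ and an isotopy starting at $\Theta_R$, for every sufficiently large $R'$ there is an admissible extension to $[0,R']$ in which $\varrho(R')=\rho$ and $\Theta_r$ runs through the isotopy.
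\end{itemize}
Indeed, first keep $\Theta_r$ fixed and let $\varrho'$ drop to a very small value, so that $\varrho$ is almost constant and \eqref{eq:adm} persists. Wait until $r$ is so large that the third term is negligible for all $\varrho\le\rho$ and all maps of the isotopy. Then move $\varrho$ and $\Theta_r$ slowly.

By stereographic projection from $\omega$, identify $S^{q-1}\setminus\{\omega\}$ with $\R^{q-1}$ so that $\Gamma=\{s_1>0\}$. Define
\[
\Theta:\Gamma\to\R^{q-1},\qquad \Theta(s_1,s_2,\dots)=(\log s_1,s_2,\dots).
\]
Then $\Theta^{-1}$ increases $s_1$ by at least $1$. Let $\Delta_j\subset\R^{q-1}$ be the closed ball of radius $j$, let $\Gamma_j=\Theta^{-1}(\Delta_j)$, and let $O_1,O_2,\dots$ be a basis of nonempty open sets of $Q$.

At the beginning of stage $j$, the map $\beta$ is admissible on $[0,R_j]$, with $\varrho(R_j)\ge j$ and $\Theta_{R_j}=\Theta$ near $\Gamma_j$. For $j=1$ this can be arranged by $(*)$ and the disc theorem \cite[Ch.~8]{Hirsch}. During stage $j$ we extend $\beta$, without changing $\Theta_r$ near $\Gamma_j$, so that some point $\beta\psi_{k_1}\cdots\beta\psi_{k_n}(0)$ lies in $O_j$.

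Using $(*)$ repeatedly, extend $\beta$ provisionally to a diffeomorphism $\R^q\to Q$ with $\Theta_r$ constant for $r\ge R_j$. The tiles have open dense union, so by Baire's theorem there are $u_0\in O_j$ and sequences $(u_n)$, $(k_n)$ with $u_{n-1}=\beta\psi_{k_n}(u_n)$ for all $n\ge1$. The map $\zeta_n=\beta\psi_{k_1}\cdots\beta\psi_{k_n}$ is $4^{-n}$-Lipschitz on $Q$ and sends $u_n$ to $u_0$. If $(u_n)$ is bounded, then $\zeta_n(0)\in O_j$ for some $n$. In this case we keep the provisional map on a ball which contains the finitely many points used to compute $\zeta_n(0)$.

Suppose that $(u_n)$ is unbounded. Call $n$ a \emph{record} if $|u_n|$ exceeds $r_0$, $\varrho(R_j)$, and $|u_i|$ for all $i<n$. If $n$ is a record and the direction $\theta$ of $u_n$ lies in $\Delta_j$, then $\beta^{-1}(u_n)$ has larger norm and has direction $\Theta^{-1}(\theta)$. It belongs to $V$, so it equals $u_{n+1}$, and $n+1$ is again a record. Since $\Theta^{-1}$ increases $s_1$ by at least $1$, this cannot continue forever. Hence there is a record $n$ for which the direction $\theta$ of $u_n$ lies outside $\Delta_j$.

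Keep the provisional map only on $[0,R]$, where $R>R_j$ and $|u_i|<\varrho(R)<|u_n|$ for all $i<n$. This already determines $\zeta_n$ on a neighborhood $O$ of $u_n$, and we may assume that $\zeta_n(O)\subset O_j$. The points $\psi_k(0)$ with $k\ne0$ form an unbounded set disjoint from $V$, so they have a limit direction $\theta_*\notin\Gamma_j$. Both $\Theta_R(\theta_*)$ and $\theta$ lie in the connected open set $S^{q-1}\setminus\Delta_j$. Thus $\Theta_R$ is isotopic, relative to a neighborhood of $\Gamma_j$, to a map sending $\theta_*$ to $\theta$. Apply $(*)$ to this isotopy with $\rho=|u_n|$ and $R'=|\psi_k(0)|$, where $\psi_k(0)$ is very large and its direction is very close to $\theta_*$. Then $\beta\psi_k(0)\in O$, and hence $\zeta_n\beta\psi_k(0)\in O_j$.

In either case, by uniqueness of collars, the current sphere map is isotopic relative to a neighborhood of $\Gamma_j$ to one which equals $\Theta$ near $\Gamma_{j+1}$. One more application of $(*)$ finishes stage $j$.

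The limiting map is a diffeomorphism. Since $\beta(0)=0$, we have
\[
\beta\eta_{k_1}\cdots\eta_{k_n}(0)=\beta\psi_{k_1}\cdots\beta\psi_{k_n}(0),
\]
which proves (1) for $\beta$. If $G$ is as in (2), then all sufficiently large points of $G$ have directions in one $\Delta_j$. As $\Theta_r=\Theta$ on $\Gamma_j$ for $r\ge R_j$, the limit directions of $\beta^{-1}(G)$ lie in $\Gamma_j$.

The map $\alpha$ is constructed in the same way, with $\varphi_k$ in place of $\psi_k$ and with $\Delta_j$ and $\Gamma_j$ empty, so that any record can be used. If $p=1$, we use no isotopy and choose $\varphi_k(0)$ of the same sign as $u_n$.
\end{proof}

Let $\Phi:B^+\to B^-$ send the point with coordinates $(\alpha(x),y)$ to the point with coordinates $(x,\beta(y))$. It is a diffeomorphism preserving both foliations. Define
\[
M=(T\times\mathbb Z)/\!\sim,\qquad (z,n)\sim(\Phi(z),n+1)\ \text{ for }z\in B^+,\qquad f(z,n)=(z,n-1).
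\]
Each $T\times\{n\}$ embeds as an open set $T_n\subset M$, and we identify $T$ with $T_0$. The set $B_n=T_{n-1}\cap T_n$ is the copy of $B^+$ in $T_{n-1}$ and the copy of $B^-$ in $T_n$. Moreover,
\begin{equation}\label{eq:chain}
T_m\cap T_n=B_{m+1}\cap\dots\cap B_n,\qquad m<n.
\end{equation}
The pair $(x,y)$ in the definition of $\Phi$ gives coordinates $(x_n,y_n):B_n\to\R^p\times\R^q$. On the $k$th tube of $T_n$ they satisfy
\begin{equation}\label{eq:transition}
x_n=\gamma_k(x_{n+1}),\qquad y_{n+1}=\eta_k(y_n),
\end{equation}
and the maps $\gamma_k$ and $\eta_k$ are $1/4$-Lipschitz.

\begin{lemma}\label{lem:hausdorff}
The space $M$ is Hausdorff.
\end{lemma}

\begin{proof}
Call $E\subset\R^q$ \emph{narrow} if all its limit directions lie in $\Gamma$. We first claim that a narrow set $E$ meets only finitely many tiles and that $\bigcup_k\eta_k^{-1}(E)$ is narrow. The set $E\setminus V$ is bounded and $V\subset\psi_0(Q)$, which proves the first assertion. For the second, write
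\[
\bigcup_k\psi_k^{-1}(E)=(E\cap V)\cup\bigcup_k\psi_k^{-1}(E\setminus V).
\]
The first set on the right does not have $\omega$ as a limit direction, because $\omega\notin\Gamma$. The second lies in $y^-(K\cap B^-)$ for the compact set $K=\{0\}\times\overline{E\setminus V}\subset B^+$. By (B4) it meets $V$ in a bounded set, so it does not have $\omega$ as a limit direction either. Lemma~\ref{lem:gluing}(2) now proves the claim.

Suppose that a sequence $(z_i)$ converges both to $z\in T_0$ and to $z'\in T_n$, with $n\ge0$. We prove $z=z'$ by induction on $n$. The case $n=0$ holds because $T$ is Hausdorff, and for $n\ge1$ it suffices to show that $z\in T_1$.

We may assume that all $z_i$ lie in $B_1\cap\dots\cap B_n$. They lie in a compact subset of $T_n$. Hence $\{x_n(z_i)\}$ is bounded by (B2), and $\{y_n(z_i)\}$ is narrow by (B4) and Lemma~\ref{lem:gluing}(2). Apply the claim and \eqref{eq:transition} successively in $T_{n-1},\dots,T_1$. At each step only finitely many tubes occur. We conclude that $\{x_1(z_i)\}$ is bounded and $\{y_1(z_i)\}$ is narrow.

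The points $z_i$ also lie in a compact subset of $T_0$, where $y_1=y^+$. A point with $y^+\in V$ lies in the tube $0$ and has $y^-=y^+$, so $\{y_1(z_i)\}\cap V$ is bounded by (B4). A narrow set with this property is bounded. Therefore a subsequence of $(z_i)$ converges in $B_1$. Its limit is $z$ because $T_0$ is Hausdorff, and thus $z\in B_1\subset T_1$.
\end{proof}

Consequently $M$ is a smooth manifold with two transverse smooth foliations, and $f$ is a diffeomorphism preserving them. We denote their tangent bundles by $E^u$ and $E^s$. Being smooth, these are uniquely integrable.

\begin{lemma}\label{lem:dynamics}
The manifold $M$ is connected, $f$ is topologically mixing, and the periodic points of $f$ are dense.
\end{lemma}

\begin{proof}
By (B1), the sets $B_n$, $T_n$, and $B_{n+1}$ have the same closure. Hence $B_0$ is dense, $M$ is connected, and we may work in $B_0=\R^p\times\R^q$. For a word $w=k_1\dots k_n$ put $\gamma_w=\gamma_{k_1}\cdots\gamma_{k_n}$ and $\eta_w=\eta_{k_n}\cdots\eta_{k_1}$. By \eqref{eq:transition},
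\begin{equation}\label{eq:word}
f^n(\gamma_w(x),y)=(x,\eta_w(y))\qquad\text{for all }(x,y)\in\R^p\times\R^q.
\end{equation}
If $A\subset\R^p$ is dense, so is $\bigcup_k\gamma_k(A)$. Thus Lemma~\ref{lem:gluing}(1) remains true when only words longer than a given length are allowed. Let $x_*$ and $y_*$ be the fixed points of $\gamma_0$ and $\eta_0$. Since $|\gamma_w(x_*)-\gamma_w(0)|\le4^{-n}|x_*|$, the points $\gamma_w(x_*)$ are dense. The same holds for the points $\eta_w(y_*)$.

Given words $a$ and $b$, let $w_N=a0^Nb$. As $N\to\infty$, the contractions $\gamma_{w_N}$ and $\eta_{w_N}$ converge pointwise to the constants $\gamma_a(x_*)$ and $\eta_b(y_*)$, and their fixed points converge to the same limits. By \eqref{eq:word} the pair of these fixed points is periodic, so periodic points are dense. Finally, any two nonempty open subsets of $B_0$ contain points of the form $(\gamma_a(x_*),y)$ and $(x,\eta_b(y_*))$, respectively. For all large $N$, the point $(\gamma_{w_N}(x),y)$ lies in the first set and its image $(x,\eta_{w_N}(y))$ lies in the second. This proves mixing.
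\end{proof}

It remains to construct the metric.

\begin{proposition}\label{prop:metric}
There is a smooth complete Riemannian metric on $M$ for which $E^s$ and $E^u$ are orthogonal, $\|Df|_{E^s}\|\le2/3$, and $\|Df^{-1}|_{E^u}\|\le2/3$. In particular, $f$ satisfies Condition A.
\end{proposition}

\begin{proof}
Fix an auxiliary metric on $M$. Let $K\subset T_m$ be compact. By (B2), \eqref{eq:chain}, and \eqref{eq:transition}, there is $C$ such that, at all points of $K\cap T_i$,
\begin{equation}\label{eq:decay}
|dy_i(v^s)|\le C4^{-i}|v^s|\quad(i>m),\qquad |dx_{i+1}(v^u)|\le C4^{i}|v^u|\quad(i<m).
\end{equation}
Call a continuous nonnegative quadratic form $\mu$ on $E^s$ \emph{rapid} if $(f^n)^*\mu=O(16^{-n})$ as $n\to\infty$, uniformly on compact sets. A form with compact support in some $T_j$ is at most a constant times $|dy_j|^2$ on $B_j$, by (B2). Its pull-back by $f^n$ is supported in $T_{j+n}$ and is at most the same constant times $|dy_{j+n}|^2$ on $B_{j+n}$. By \eqref{eq:decay}, every such form is rapid.

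Extend $\chi_l$ by zero to a function on $M$, which is smooth by Lemma~\ref{lem:hausdorff}. Put
\[
\Psi_l=\prod_{|i|\le l}(1-\chi_l\circ f^i),\qquad \Psi=\sum_{l\ge1}\Psi_l.
\]
For $K\subset T_m$ as above, $\chi_l\circ f^m=1$ near $K$ for all large $l$, so the sum is locally finite. Each $\Psi_l$ is nonnegative and equals $1$ outside a compact set. Hence $\Psi$ is smooth and proper.

We claim that the restriction of $(d\Psi)^2$ to $E^s$ is rapid. Let $n$ be large in terms of $K$ and $m$. The function $\Psi_l\circ f^n$ is the product of the factors $1-\chi_l\circ f^i$ with $|i-n|\le l$. If $n-l\le m$, then $l$ is large and the factor with $i=m$ occurs, so the product vanishes near $K$. If $n-l>m$, recall that $\chi_l\circ f^i$ is supported in $T_i$. Lemma~\ref{lem:cutoff} and \eqref{eq:decay} then give, on $K$,
\[
|d(\Psi_l\circ f^n)(v^s)|\le C8^{-l}\sum_{i\ge n-l}4^{-i}|v^s|\le2C\,2^{-l}4^{-n}|v^s|.
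\]
Summing over $l$ proves the claim.

If $\mu$ is rapid, the form $\widehat\mu=\sum_{n\ge0}4^n(f^n)^*\mu$ is continuous and satisfies $\widehat\mu\ge\mu$ and $f^*\widehat\mu\le\widehat\mu/4$. Let $\mu_0=(d\Psi)^2|_{E^s}$. Choose forms $\mu_1,\mu_2,\dots$, each compactly supported in some $T_j$, such that at every point one of them is positive definite. If $c_i>0$ tend to zero fast enough, then
\[
\mu^s=\widehat\mu_0+\sum_{i\ge1}c_i\widehat\mu_i
\]
converges locally uniformly. It is positive definite, it dominates $\mu_0$, and $f^*\mu^s\le\mu^s/4$. The same construction for $f^{-1}$, using the second inequalities in Lemma~\ref{lem:cutoff} and \eqref{eq:decay}, gives a form $\mu^u$ on $E^u$.

Replace $\mu^s$ and $\mu^u$ by smooth forms within a factor $4/3$ of them, and declare the bundles orthogonal. The contraction factor of the forms becomes at most $\frac14(\frac43)^2=(\frac23)^2$. The proper function $\Psi$ is Lipschitz for this metric, so the metric is complete.
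\end{proof}

\begin{remark}\label{rem:entropy}
By \eqref{eq:word}, any $N$ tubes give a compact invariant set conjugate to the full shift on $N$ symbols. These sets have unbounded entropy, so $\|Df\|$ is unbounded for every Riemannian metric on $M$.
\end{remark}

\section{A block of codimension one}\label{sec:one}

This section is devoted to Theorem~\ref{thm:main}. We construct a block of type $(1,2)$ by cutting a product along half-planes and regluing.

For $n\ge0$ let $J_n=(-n-1,n+1)$. For $n\ge1$ choose a smooth function $\nu_n:\R\to[0,2n]$ which is positive exactly on $J_n$ and equals $2n$ on $J_{n-1}$. Let $g_n$ be the time-one map of the vector field $\nu_n\partial_x$. Since $g_n(-n)=n$, the intervals $g_n^m(J_{n-1})$, $m\in\mathbb Z$, are disjoint and their union is dense in $J_n$. On $J_{n-1}$ we have $(g_n^m)'=(\nu_n\circ g_n^m)/\nu_n\le1$.

Let $P=J_0$ with the Euclidean metric. The indices are the finitely supported integer sequences $k=(k_1,k_2,\dots)$. Let $n(k)$ be the position of the last nonzero entry, with $n(0)=0$, and put
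\[
\varphi_k=g_{n(k)}^{k_{n(k)}}\circ\dots\circ g_1^{k_1}\big|_P.
\]
By induction on $n$, the tiles $\varphi_k(P)$ with $n(k)\le n$ are disjoint and their union is dense in $J_n$. The other tiles are disjoint from $\overline{J_n}$. We have $0<\varphi_k'\le1$ and, writing $e_n$ for the $n$th unit sequence,
\begin{equation}\label{eq:shift}
g_n\varphi_k=\varphi_{k+e_n}\qquad\text{if }n(k)\le n.
\end{equation}

Let $H=\{y\in\mathbb C:\re y>0\}$, let $S_n=n+i[0,\infty)$, and let $Q=H\setminus\bigcup_{n\ge1}S_n$. This is a simply connected domain, to which we give the sum of its Poincar\'e and Euclidean metrics. Put
\[
\Omega_n=(-\infty,n+1),\qquad U_n=(-\infty,-n-1),\qquad N_n=\{y:|\re y-n|<1/3\}.
\]
We form $T$ from the product charts
\[
B^-=\R\times Q,\qquad E_n=\Omega_n\times\bigl(N_n\cap\{\im y>0\}\bigr),\qquad E_n'=U_n\times N_n\qquad(n\ge1).
\]
A point $(x,y)\in E_n$ is identified with $(x,y)\in B^-$ if $\re y<n$, and with $(g_n(x),y)\in B^-$ if $\re y>n$. The chart $E_n'$ is glued to $B^-$ and $E_n$ by the identity. These identifications are consistent because $g_n$ is the identity on $U_n$, and they preserve the product foliations. The map $y:T\to H$ is continuous, and two points with the same image lie in a common chart. Thus $T$ is Hausdorff.

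\begin{lemma}\label{lem:block1}
The manifold $T$ carries the structure of a block of type $(1,2)$ with these $P$, $Q$, $B^-$, and $\varphi_k$.
\end{lemma}

\begin{proof}
Let $B^+$ be the set of points whose first coordinate $x$ lies in some tile $\varphi_k(P)$, and put $x^+=\varphi_k^{-1}(x)$. By \eqref{eq:shift}, neither definition depends on the chart. Every tile is contained in $J_n$, contained in $U_n$, or disjoint from $\Omega_n$. Consequently $B^+=P\times L$, where the surface $L$ is assembled from sheets $Q\times\{k\}$ as follows. If $n(k)\le n$, the left bank of $S_n\setminus\{n\}$ in sheet $k$ is glued to the right bank in sheet $k+e_n$. If $\varphi_k(P)\subset U_n$, the whole slit $S_n$ is filled in in sheet $k$. Otherwise it is left open. Let $\psi_k:Q\to L$ be the inclusion of sheet $k$.

The graph formed by the sheets and their gluings is a tree. Indeed, every edge changes $\sum|k_i|$ by $1$, and every $k\ne0$ has exactly one edge which decreases this sum. Each sheet remains simply connected when some slits are filled in, so $L$ is simply connected. The map $y:L\to H$ makes $L$ a Riemann surface, which is isomorphic to the unit disc by uniformization and Liouville's theorem. We identify $L$ with $\R^2$ by the inverse of the exponential map of the Poincar\'e metric at the center of the disc. This map is $1$-Lipschitz, and it defines $y^+$.

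Condition (B1) is now clear: the tiles in $\R$ have length at most $2$ and dense union, and every point of $L$ has a neighborhood meeting at most two sheets.

We check (B2). The maps $\psi_k$ are $1$-Lipschitz by the Schwarz--Pick lemma. It suffices to consider a compact set $K$ in one of the charts $B^-$, $E_n$, $E_n'$, with its Euclidean metric. There $x^-$ equals $x$ or $g_n(x)$, while $y^-=y$ and $x=\varphi_k(x^+)$. This gives all the bounds except the one on $dy^+$. For that one, choose $\delta>0$ such that the stable disc of radius $\delta$ about each point of $K$ lies in the chart. If the point is in $B^+$, this disc maps holomorphically to $L$, and the Schwarz--Pick lemma gives $|dy^+(v^s)|\le2|v^s|/\delta$.

For (B3) we may take $P'$ to be an interval. Call the components of the sets $\varphi_k(P\setminus P')$ margins. Let $X\times Y$ be one of the charts above containing $z$, chosen to be $B^-$ if possible. No tile contains an endpoint of $X$, so $X$ contains points of margins arbitrarily close to each of its ends. Hence there is $\xi\in C_c^\infty(X)$ which equals $1$ at the first coordinate of $z$ and is locally constant outside two margins. Choose $\theta\in C_c^\infty(Y)$ with $\theta(y(z))=1$, such that $\theta=1$ on $Q'$ if $z\in B^-$ and $\theta=0$ on $Q'$ otherwise. A plaque $P\times\{\mathrm{pt}\}$ of $B^+$ either misses the chart or appears in it as $\varphi_k(P)\times\{\mathrm{pt}\}$. Therefore $\xi(x)\theta(y)$ has the required properties.

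Finally, let $D=\{y\in H:|y|<1/2\}\subset Q$, and regard $\psi_0$ as a holomorphic map to the unit disc. As $\re y\to0$, the point $\psi_0(y)$ leaves every compact subset of $L$. By the reflection principle, $\psi_0|_D$ extends conformally across the imaginary axis near $0$. Thus $\psi_0(D)$ contains the part of the unit disc near some boundary point, and in the coordinates $y^+$ it contains a truncated cone. Choose a closed region $\Sigma\subset\R^2$, bounded by a smooth properly embedded line, and a truncated cone $V$ with $V\subset\Sigma\subset\psi_0(D)$. Then $\psi_0^{-1}(\Sigma)$ is a closed region of the same kind in $Q$. By the smooth Schoenflies theorem, the restriction of $\psi_0$ to this region extends to a diffeomorphism $Q\to\R^2$, which we use to identify the two. For compact $K\subset T$, the function $\re y$ is bounded away from zero on $K$. Hence $y^-(K\cap B^-)\cap D$ is relatively compact in $Q$, which proves (B4).
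\end{proof}

To identify the glued manifold we use two topological facts. A \emph{cell} in a $d$-manifold is an open subset diffeomorphic to $\R^d$. The first fact is the smooth form of Brown's monotone union theorem \cite{Brown}, valid in every dimension.

\begin{lemma}\label{lem:union}
If every compact subset of a $d$-manifold lies in a cell, then the manifold is diffeomorphic to $\R^d$.
\end{lemma}

\begin{proof}
The manifold is exhausted by smooth closed balls, each in the interior of the next. By the disc theorem, the region between consecutive balls is diffeomorphic to $S^{d-1}\times[0,1]$. Thus the manifold is a closed ball with an open collar attached.
\end{proof}

A closed subset $F$ of a $d$-manifold $N$ is a \emph{convex wall} if it lies in an embedded hypersurface $\widehat F$ which can be identified with an open subset of $\R^{d-1}$ so that, for a linear coordinate $t$, the set $F$ equals $\widehat F\cap\{t\ge0\}$, is convex, and meets $\{t=0\}$. In that case $F\times\R^m$ is a convex wall in $N\times\R^m$.

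\begin{lemma}\label{lem:push}
Let $F\subset N$ be a convex wall, and let $X\subset N$ be a closed set such that $X\cap F$ is compact. There is a diffeomorphism $h$ of $N$, compactly supported in any prescribed neighborhood of $F$, with $h(X)\cap F=\varnothing$.
\end{lemma}

\begin{proof}
We may replace $N$ by the neighborhood. Choose $c\in F\cap\{t=0\}$. The convex hull of $(X\cap F)\cup\{c\}$ is a compact subset of $\widehat F$. Hence for some point $o$ near $c$ with $t(o)<0$, the convex hull $A$ of $(X\cap F)\cup\{o\}$ lies in $\widehat F$. Multiply the vector field $z\mapsto o-z$ on $\widehat F$ by a nonnegative compactly supported function equal to $1$ on $A$, and extend the result to a compactly supported vector field on $N$. Its flow preserves $\widehat F$, and no point outside $F$ enters $F$ in positive time. All points of $X\cap F$ leave $F$ in bounded time. Let $h$ be the flow at a large time.
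\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Passing to the inverse exchanges $p$ and $q$, so we may assume $q\ge2$. Multiply the block of Lemma~\ref{lem:block1} by $\R^{p-1}\times\R^{q-2}$, as in Remark~\ref{rem:product}, and let $(M,f)$ be the system constructed from it in Section~\ref{sec:blocks}. By Lemma~\ref{lem:dynamics} and Proposition~\ref{prop:metric}, we only have to show that $M$ is diffeomorphic to $\R^{p+q}$.

In the block of type $(1,2)$, the complement of $B^-$ is the locally finite union of the closed sets $y^{-1}(S_n)$, which have the disjoint neighborhoods $y^{-1}(N_n)$. In the coordinates $(x,t)$ of $E_n$ and $E_n'$, with $t=\im y$,
\[
y^{-1}(S_n)=\bigl(\Omega_n\times(0,\infty)\bigr)\cup\bigl(U_n\times\{0\}\bigr).
\]
This is a convex wall, with $\widehat F=(\Omega_n\times(0,\infty))\cup(U_n\times\R)$. The same is therefore true in the block of type $(p,q)$.

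Fix $m$, and put $M_{m-1}=B_m$ and $M_n=T_m\cup\dots\cup T_n$ for $n\ge m$. By \eqref{eq:chain},
\begin{equation}\label{eq:layer}
M_n\setminus M_{n-1}=T_n\setminus B_n.
\end{equation}
If $K\subset M_n$ is compact, then $X=K\cap T_n$ is closed in $T_n$ and $X\setminus B_n=K\setminus M_{n-1}$ is compact. Apply Lemma~\ref{lem:push} to the finitely many walls which meet $X$. We obtain a compactly supported diffeomorphism of $T_n$ sending $X$ into $B_n$. Extended by the identity to $M$, it sends $K$ into $M_{n-1}$. By induction, some diffeomorphism of $M$ sends $K$ into the cell $B_m$. Since $m$ and $n$ are arbitrary, every compact subset of $M$ lies in a cell, and Lemma~\ref{lem:union} applies.
\end{proof}

\section{A block with Euclidean leaves}\label{sec:two}

In the preceding block, loops are killed at the price of holonomy on some stable leaves. To prove Theorem~\ref{thm:leaves} we kill them instead by adding strata of codimension two. We construct a block of type $(2,2)$ in which $P=Q$ is the upper half-plane $\Hh\subset\mathbb C$ and $\varphi_k=\psi_k$.

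Let $\Pi=(0,\infty)^2$. For $k\ge0$ put
\[
A_k=\bigl(0,\lfloor(k+3)/2\rfloor\bigr)\times\bigl(0,\lfloor(k+2)/2\rfloor\bigr),\qquad \Pi_0=A_0,\qquad \Pi_{k+1}=A_{k+1}\setminus\overline{A_k}.
\]
The $\Pi_k$ are open rectangles, added alternately on the right and on top. Each has a \emph{free side} in $\partial\Pi$ (two if $k=0$). The rectangles $\Pi_k$ and $\Pi_l$ share an open edge, denoted $[k,l]$, exactly when $1\le|k-l|\le2$. Let $c_k$ be the vertex at which $\Pi_k$, $\Pi_{k+1}$, and $\Pi_{k+2}$ meet. The edge $[k,k+2]$ joins $\partial\Pi$ to $c_k$. The edge $[k,k+1]$ joins $c_{k-1}$ to $c_k$, except that $[0,1]$ joins $\partial\Pi$ to $c_0$. Going counterclockwise around $\Pi_k$ from its free side, the neighbors occur in increasing order if $k$ is even and in decreasing order if $k$ is odd.

For $i\ge0$ put $a(i)=2\lfloor i/2\rfloor+2$ and
\[
t_i(-,-)=i,\qquad t_i(+,-)=t_i(-,+)=a(i),\qquad t_i(+,+)=a(i)+1.
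\]
Choose small round discs $D_i^-$ centered on $[i,a(i)]$ and $D_i^+$ centered on $[a(i),a(i)+1]$, with pairwise disjoint closures which meet no other edge, no vertex, and not $\partial\Pi$. For even $a\ge2$, place $D^+_{a-1}$ before $D^+_{a-2}$ in the counterclockwise order around $\Pi_a$. Let $\D=\{u\in\mathbb C:|u|<1/3\}$ and $\D^\pm=\D\cap\{\pm\im u>0\}$. For signs $\eps$ and $\delta$, let $\iota_i^\delta:\D\to D_i^\delta$ be the orientation-preserving similarity which sends each $\D^\eps$ into $\Pi_{t_i(\eps,\delta)}$. Define also $j_i^\eps:\D^\eps\to\Hh$ by $j_i^\eps(u)=s_i^\eps+\eps u$, where
\[
(s_i^-,s_i^+)=(i,\,-2i-4)\ \text{ for even }i,\qquad (s_i^-,s_i^+)=(-2i,\,-2i-1)\ \text{ for odd }i.
\]

\begin{lemma}\label{lem:tiles}
There are diffeomorphisms $\varphi_k:\Hh\to\Pi_k$ such that
\begin{equation}\label{eq:germ}
\varphi_{t_i(\eps,\delta)}\circ j_i^\eps=\iota_i^\delta\quad\text{on }\D^\eps
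\end{equation}
for all $i,\eps,\delta$, and such that $\varphi_k(y)$ tends to a point of $\partial\Pi$ as $y\to\infty$ in $\mathbb C$.
\end{lemma}

\begin{proof}
Equation \eqref{eq:germ} prescribes $\varphi_k$, as an orientation-preserving similarity, on finitely many half-discs along the real axis. Such data extend to a homeomorphism $\overline\Hh\cup\{\infty\}\to\overline{\Pi_k}$ which is a diffeomorphism of the interiors and sends $\infty$ to the free side, provided that the half-discs are disjoint and occur in the same order as their images. For $k=0,1$ there is only one half-disc. For even $a\ge2$, the discs met counterclockwise around $\Pi_a$ are $D_{a-2}^-$, $D_{a-1}^-$, $D_{a-1}^+$, $D_{a-2}^+$, $D_a^-$. The corresponding centers are
\[
(s_{a-2}^+,\,s_{a-1}^+,\,s_{a-1}^-,\,s_{a-2}^-,\,s_a^-)=(-2a,\,-2a+1,\,-2a+2,\,a-2,\,a).
\]
Around $\Pi_{a+1}$ the discs are $D_{a+1}^-$, $D_{a-2}^+$, $D_{a-1}^+$, and the centers are
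\[
(s_{a+1}^-,\,s_{a-2}^+,\,s_{a-1}^+)=(-2a-2,\,-2a,\,-2a+1).
\]
Both lists are strictly increasing sequences of integers.
\end{proof}

Put $\psi_k=\varphi_k$, and glue $B^-=\Pi\times\Hh$ to $B^+=\Hh\times\Pi$ along the tubes, as in (B1). The graph of the gluing is a locally finite union of closed sets, so the result $T^\circ$ is Hausdorff. For each $i$, let $C_i$ be a copy of $\D\times\D$, and let $Z_i=\{(u,v)\in C_i:\im u=\im v=0\}$. Consider the maps
\begin{align*}
\D\times\D^\delta&\to B^-, & (u,v)&\mapsto(\iota_i^\delta(u),j_i^\delta(v)),\\
\D^\eps\times\D&\to B^+, & (u,v)&\mapsto(j_i^\eps(u),\iota_i^\eps(v)).
\end{align*}
By \eqref{eq:germ} and the symmetry of $t_i$, they agree on $\D^\eps\times\D^\delta$, which they send into the tube $t_i(\eps,\delta)$. Since $D_i^-$ and $D_i^+$ are disjoint, they define an embedding $C_i\setminus Z_i\to T^\circ$, and it preserves the product foliations. Let $T$ be obtained by attaching every $C_i$ to $T^\circ$ along this embedding.

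\begin{lemma}\label{lem:block2}
The space $T$ carries the structure of a block of type $(2,2)$.
\end{lemma}

\begin{proof}
Two points of $T$ which cannot be separated are limits of one sequence in the open dense set $B^-\cap B^+$. If such a sequence converges to a point of $Z_i$, then $x^+$ and $y^-$ approach the real axis and $x^-$ stays in $D_i^-\cup D_i^+$. It therefore has no limit in $B^+$, in $B^-$, or in another $Z_{i'}$. Hence $T$ is Hausdorff.

The map $\varphi_0:\Hh\to\Pi$ is proper on $\Sigma=\{\im y\ge1\}$. By the smooth Schoenflies theorem, we can identify $\Pi$ and $Q=\Hh$ with $\R^2$ so that $\Sigma$ becomes a half-plane on which $\psi_0$ is the identity. Let $V$ be a truncated cone in this half-plane. For compact $K\subset T$, the set $y^-(K\cap B^-)$ is bounded in $\mathbb C$. This is clear if $K$ lies in $B^-$ or in some $C_i$, and for $K\subset B^+$ it follows from local finiteness and the last assertion of Lemma~\ref{lem:tiles}. The intersection of this set with $\Sigma$ is thus relatively compact in $\Hh$, which proves (B4).

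Exhaust $\Hh$ by closed discs $G_k$. For each $k\ge1$, modify the identification of $\Pi$ with $\R^2$ on a compact subset of $\Pi_k$, shrinking $\varphi_k(G_k)$ until $\|D\varphi_k\|\le1$ on $G_k$. This does not affect (B4). Now $\sup_k\|D\varphi_k\|$ is locally bounded. We may therefore give $P=Q=\Hh$ a metric, larger than the Euclidean one, for which $\|D\varphi_k\|\le1$ for all $k$. Condition (B1) holds by construction. For compact subsets of $B^\pm$, the bounds in (B2) follow from $\|D\varphi_k\|\le1$ and local finiteness. For compact subsets of $C_i$, they hold because $\iota_i^\delta$ and $j_i^\eps$ are similarities and the discs $D_i^\delta$ are relatively compact in $\Pi$.

For (B3), let first $z\in B^-$. Use $\xi(x^-)\theta(y^-)$, where $\xi$ and $\theta$ have compact support, $\theta=1$ on $Q'\cup\{y^-(z)\}$, and $\xi$ is nonzero at $x^-(z)$ and constant on each of the disjoint, locally finite compact sets $\varphi_k(P')$. The case $z\in B^+$ is symmetric. A point of $Z_i$ has a neighborhood disjoint from $\{x^+\in P'\}$ and $\{y^-\in Q'\}$, and any bump function supported there will do.
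\end{proof}

For the rest of the section let $p,q\ge2$ and $d=p+q$. We multiply $T$ and all its subsets by $\R^{p-2}\times\R^{q-2}$ without changing notation, and let $(M,f)$ be the system constructed from this block.

\begin{lemma}\label{lem:leafcells}
Every stable leaf of $f$ is diffeomorphic to $\R^q$, and every unstable leaf is diffeomorphic to $\R^p$.
\end{lemma}

\begin{proof}
By symmetry we treat stable leaves, and we omit the Euclidean factor. A stable plaque of $B^-$ or $C_i$ which meets $B^+$ is contained in $B^+$, so the stable plaques of $B^+$ are entire leaves of $T$. Every other leaf of $T$ contains a plaque $\{x\}\times\Hh\subset B^-$ with $x$ in no tile. If $x$ lies in none of the discs $D_i^\delta$, this plaque is the whole leaf. Otherwise the leaf consists of two such half-planes, joined along a boundary interval by a plaque of $C_i$. In all cases the leaf is a plane.

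If $z\in T_n\cap T_{n+1}$, the leaf of $z$ in $T_n$ is a plaque of $B_{n+1}$, and so it is contained in the leaf of $z$ in $T_{n+1}$. By \eqref{eq:chain}, lying in a common leaf of some $T_n$ is therefore a transitive relation. Thus the leaf of $z$ in $M$ is the increasing union of its leaves in those $T_n$ which contain $z$, and Lemma~\ref{lem:union} applies.
\end{proof}

The labels $t_i$ were chosen to make the next two lemmas hold simultaneously.

\begin{lemma}\label{lem:pi1}
The manifold $M$ is simply connected.
\end{lemma}

\begin{proof}
The space $T^\circ$ is homotopy equivalent to the graph with two vertices $B^+$ and $B^-$ and one edge $\sigma_k$ from $B^-$ to $B^+$ for each tube. A loop around $Z_i$ crosses the tubes $i$, $a$, $a+1$, $a$ in alternating directions, where $a=a(i)$. Hence attaching $C_i$ imposes the relation
\[
\sigma_i=\sigma_a\sigma_{a+1}^{-1}\sigma_a.
\]
Since $a(2n)=a(2n+1)$, we get $\sigma_{2n}=\sigma_{2n+1}$ for every $n$. In particular $\sigma_a=\sigma_{a+1}$, and the relation becomes $\sigma_i=\sigma_{a(i)}$. All the paths $\sigma_k$ are therefore homotopic, and $T$ is simply connected. Each $T_n$ meets $T_m\cup\dots\cup T_{n-1}$ in the connected set $B_n$, so van Kampen's theorem finishes the proof.
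\end{proof}

The complement of $B^-$ in $T$ is the locally finite union of the \emph{faces} $\Hh\times[k,l]\subset B^+$, which are hypersurfaces diffeomorphic to $\R^{d-1}$, and of the \emph{ridges} $Z_i$ and $Y_k=\Hh\times\{c_k\}$, which are closed and of codimension two.

\begin{lemma}\label{lem:ridges}
If $X\subset T$ is closed and $X\setminus B^-$ is compact, then some compactly supported diffeomorphism of $T$ moves $X$ off all ridges.
\end{lemma}

\begin{proof}
Assign a face to each ridge as in the table, where $a\ge0$ is even and ridges with negative index are omitted.
\[
\begin{array}{c|c|c}
\text{ridge}&\text{edge of its face}&\text{other ridges in the closure of this face}\\ \hline
Y_{a+1}&[a+1,a+3]&\text{none}\\
Y_a&[a,a+1]&Y_{a-1},\ Z_{a-2},\ Z_{a-1}\\
Z_a&[a,a+2]&Y_a\\
Z_{a+1}&[a+1,a+2]&Y_a,\ Y_{a+1}
\end{array}
\]
The union of a ridge and its face $\Hh\times e$ is a convex wall in the complement of all other ridges. For $Y_k$ this union is $\Hh\times(e\cup\{c_k\})$, and $\widehat F$ is obtained by prolonging $e$ slightly beyond $c_k$. For $Z_i$, take $\widehat F$ to be the union of the face and the hypersurface $\{\im v=0\}\subset C_i$. The coordinates $(x^+,y^+)$ of the face extend to $\widehat F$ by the formula $(s_i^--u,\iota_i^-(v))$. With $t=\im x^+$, the wall is the open convex set $\Hh\times e$ together with an open rectangle in its boundary $\{t=0\}$, and so it is convex.

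Order the ridges by taking first those $Y_k$ with $k$ odd, and then
\[
Y_0,\ Z_0,\ Z_1,\ Y_2,\ Z_2,\ Z_3,\ \dots
\]
In every row of the table, the ridges in the last column precede the one in the first. Only finitely many ridges meet $X$. For the first of them, $X$ meets the corresponding wall in a compact set, since it misses the other ridges in the closure of the face. Lemma~\ref{lem:push} moves $X$ off this ridge by a compactly supported diffeomorphism which fixes all other ridges pointwise. The hypotheses on $X$ persist, and we finish after finitely many steps.
\end{proof}

\begin{proposition}\label{prop:euclid}
The manifold $M$ is diffeomorphic to $\R^d$.
\end{proposition}

\begin{proof}
We first recall that arcs can be engulfed: if a compact set $A\subset M$ lies in a cell, then so does the union of $A$ with finitely many disjoint smooth arcs. Indeed, choose a smooth closed ball containing $A$ in its interior, with boundary transverse to the arcs and missing their endpoints. Its exterior is simply connected by Lemma~\ref{lem:pi1}. The parts of the arcs in the exterior can therefore be homotoped into a collar of the ball, keeping fixed their endpoints on the sphere. Since $d\ge4$, general position replaces the homotopy by an isotopy. This extends to an ambient isotopy fixing the ball, and the preimage of the open ball enlarged by the collar is the desired cell.

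Fix $m$ and define $M_n$ as in \eqref{eq:layer}. We show by induction on $n$ that every compact set $K\subset M_n$ lies in a cell of $M$. This is trivial for $M_{m-1}=B_m$. For $n\ge m$, Lemma~\ref{lem:ridges} applied to $K\cap T_n$ allows us to assume that $K\setminus M_{n-1}$ is a compact subset of finitely many faces of $T_n$. Let $D(r)$ be the closed ball of radius $r$ in $\R^{d-1}$. Taking thin tubular neighborhoods of large balls in these faces, we find disjoint cylinders $R_j\cong D(2)\times[-1,1]$ in $T_n$ which cover $K\setminus M_{n-1}$ and satisfy
\[
R_j\setminus B_n=D(2)\times\{0\},\qquad K\cap R_j\subset D(1)\times[-1,1].
\]
Let $A$ be the union of $K\setminus\bigcup_j\operatorname{int}R_j$ and the parts $D(2)\times\{1/2\le|t|\le1\}$ of the cylinders. It is a compact subset of $M_{n-1}$. By the induction hypothesis and the first paragraph, some cell $O$ contains $A$ and all the cores $\{0\}\times[-1,1]$. Take a diffeomorphism supported in the interiors of the cylinders which preserves $t$ and, for $|t|\le1/2$, shrinks $D(1)$ into a sufficiently small neighborhood of $0$. It sends $K$ into $O$, which completes the induction. Lemma~\ref{lem:union} now applies.
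\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:leaves}]
For $p,q\ge2$, the system just constructed has the required properties by Lemmas~\ref{lem:dynamics} and~\ref{lem:leafcells} and Propositions~\ref{prop:metric} and~\ref{prop:euclid}.

Conversely, let $f$ be as in Theorem~\ref{thm:main} with $\min(p,q)=1$. Passing to the inverse if necessary, assume $p=1$. Choose periodic points $z$ and $z'$ on different unstable plaques of one product box, and replace $f$ by an iterate fixing both. As in \cite[Lem.~2.1]{UY}, the unstable plaque of $z$ meets the stable plaque of $z'$ at a point whose iterates stay in $W^u(z)$ and converge to $z'$. Hence the curve $W^u(z)$ crosses the box along two different plaques, and so meets some stable plaque twice. The foliation $W^s$ is transversely orientable, so this curve can be closed up to a closed transversal, which is null-homotopic in $\R^{p+q}$. By Haefliger's theorem \cite{Haefliger}, a $C^2$ foliation of codimension one with a null-homotopic closed transversal has a leaf with nontrivial holonomy. Such a leaf is not simply connected, and therefore is not diffeomorphic to $\R^q$.
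\end{proof}

\end{document}
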